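\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{The KPP limit of locally interacting Brownian particles\\
via correlations between families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of F.~Flandoli and R.~Huang that
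Brownian particles with proliferation and local competition converge to the
Fisher-KPP equation. It covers every dimension and their whole range of
interaction lengths. We apply the classical method of correlation functions,
but only to particles that descend from different initial ancestors. These
correlation functions are bounded, and can be compared directly with the tensor
powers of the solution. No Green function estimate, martingale estimate or
tightness argument is needed.
\end{abstract}

\section{Introduction}

We study a population of order $N$ Brownian particles in $\R^d$, $d\ge1$, which
give birth at unit rate and die by competition with the particles within a
distance of order $\ep$. This distance may be as small as $N^{-1/d}$, the
typical spacing between particles. Flandoli and Huang \cite{FH} proved that the
empirical measure converges to the solution of the Fisher-KPP (F-KPP) equation.
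Our purpose is to give a simpler proof of their theorem.

The link between the F-KPP equation and branching Brownian motion is classical
\cite{McK}. Reaction-diffusion equations were obtained as scaling limits of
lattice systems in \cite{DFL,DP}, and of moderately interacting diffusions in
\cite{Oel,FLO}. In the local regime a particle has only a few competitors at a
given time, so its death rate does not concentrate. The proof in \cite{FH}
meets this difficulty with the It\^o-Tanaka trick of Hammond and Rezakhanlou
\cite{HR}; see also \cite{Hu}. It requires pointwise bounds on an auxiliary PDE
and its gradient, estimates of double and triple sums and of martingales, a
mollification of the quadratic term, tightness, and a separate proof that limit
points have bounded densities.

An older approach goes through the hierarchy of correlation functions. It was
used by Lanford \cite{La} for hard spheres, and by Lang and Nguyen \cite{LN} and
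Dittrich \cite{Di} for Brownian particles that disappear through short-range
interaction; see also \cite{CF} and the exposition \cite{Fan}. From this line of
work we borrow the general scheme: a Duhamel formula linking order $k$ to order
$k+1$, an a priori bound exponential in $k$, and iteration over short time
intervals. Proliferation is an obstacle to that scheme. A child is born at the
position of its parent, so for $d\ge2$ the usual correlation functions are
unbounded near the diagonals, even in the absence of deaths.

In the present work we avoid the obstacle by taking one particle from each of
$k$ different \emph{families}, a family being the progeny of one initial
particle. Without deaths the families are independent, which gives the
exponential bound at once. The resulting hierarchy has an extra term, due to
competition among the $k$ chosen families. This term is bounded and small in
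$L^1$, so the heat semigroup makes it small in $L^\infty$. Domination by the
system without deaths, and sorting particles by initial ancestor, already appear
in the moment bounds of \cite[Proposition 8]{FH}. Here the families define the
unknowns of the hierarchy. No result of the papers cited above is used in the
proof.

\medskip
We now describe the model. A configuration is a finite collection $\eta=(x_j)$
of points of $\R^d$. We write $\eta^j$ for $\eta$ with a new particle at $x_j$,
and $\eta^{-j}$ for $\eta$ without particle $j$.

\begin{definition}
Given $\ep=\ep(N)\in(0,1]$ and $a_N\ge0$, set
$\theta^\ep(x):=\ep^{-d}\theta(x/\ep)$. The particle system has generator
\[
\cL_NF(\eta)=\sum_j\Big(\frac12\Delta_{x_j}F(\eta)+\big[F(\eta^j)-F(\eta)\big]
+\lambda_j\big[F(\eta^{-j})-F(\eta)\big]\Big),
\]
with death rates
\begin{equation}\label{rate}
\lambda_j:=a_N+\frac1N\sum_{l\ne j}\theta^\ep(x_j-x_l).
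\end{equation}
It starts from $N_0:=\lfloor mN\rfloor$ independent particles with density
$u_0/m$, where $m:=\int u_0$.
\end{definition}

The constant $a_N$ accounts for the term $l=j$, see Remark \ref{diagonal}. The
main case is $a_N=0$.

\begin{condition}\label{data}
The functions $u_0$ and $\theta$ are Borel and nonnegative, and:\\
(a). $u_0\le\gamma$ for a finite constant $\gamma$, and $0<m<\infty$.\\
(b). $\theta$ is bounded, vanishes outside $\{|x|\le C_0\}$, and $\int\theta=1$.
\end{condition}

In \cite{FH} it is also assumed that $u_0$ has compact support and that $\theta$
is H\"older continuous. The empirical measures of the living particles are
\[
\mu^N_t:=\frac1N\sum_j\delta_{x_j(t)},\qquad
\xi^N(dt,dx):=dt\,\mu_t^N(dx).
\]
Let $\cM$ be the space of finite nonnegative measures on $[0,T]\times\R^d$ with
the weak topology, and let $\cP^N$ be the law of $\xi^N$ on $\cM$. The limit
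equation is
\begin{equation}\label{kpp}
\partial_tu=\frac12\Delta u+(1-a)u-u^2,\qquad u(0,\cdot)=u_0,
\end{equation}
which is the F-KPP equation of \cite{FH} when $a=0$. As there, a \emph{weak
solution} is a function $u\in L^\infty([0,T];L^\infty\cap L^1_+)$ such that
\begin{equation}\label{weak}
\int u_0\,\phi(0)\,dx+\int_0^T\!\!\int
\Big[u\Big(\partial_t+\frac12\Delta+1-a\Big)\phi-u^2\phi\Big]dx\,dt=0
\end{equation}
for all $\phi\in C_c^{1,2}([0,T]\times\R^d)$ with $\phi(T)=0$. The following
theorem is proved in Section \ref{sec:main}, apart from the standard facts on
\eqref{kpp}, which are proved in Section \ref{sec:pde}.

\begin{theorem}\label{main}
Let $d\ge1$ and $T<\infty$, and assume Condition \ref{data}. Suppose that
$\ep(N)\to0$, that $\ep^{-d}\le CN$ for a finite constant $C$, and that
$a_N\to a\in[0,\infty)$. Then \eqref{kpp} has a unique weak solution $u$, and
$\cP^N$ converges weakly to the Dirac measure at $\xi(dt,dx):=u(t,x)\,dt\,dx$.
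\end{theorem}

\begin{remark}\label{diagonal}
In the generator of \cite{FH} the sum in the death rate is written without the
restriction $l\neq j$. Read literally, this is \eqref{rate} with
$a_N=\theta(0)\ep^{-d}/N$. If the diagonal term is omitted, or $\theta(0)=0$, or
$\ep^{-d}=o(N)$, then $a=0$ and Theorem \ref{main} gives \cite[Theorem 4]{FH}.

In the remaining case that statement needs a correction. Indeed $a_N\to a>0$
along a subsequence, and our proof, which applies to subsequences, gives a limit
with growth rate $1-a$. This limit does not solve the equation with growth rate
$1$, since a common solution would satisfy $au=0$ and hence $u_0=0$. The need
for $\theta(0)=0$ in the It\^o-Tanaka argument is noted, for a related model, in
\cite{Hu}.
\end{remark}

\section{Proof of the main result}\label{sec:main}

Let $P_t=e^{t\Delta/2}$ be the heat semigroup, in any dimension. Put $b:=1-a$
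and $M:=\gamma e^T$, and on $\R^{kd}$ let $S^k_t:=e^{kbt}P_t$. Since $b\le1$,
\begin{equation}\label{smooth}
\|S^k_tg\|_\infty\le e^{kt}\min\big\{\|g\|_\infty,\ (2\pi t)^{-kd/2}\|g\|_1\big\}.
\end{equation}
By Proposition \ref{pde} below, the weak solution is unique and has a version
which satisfies, everywhere on $[0,T]\times\R^d$,
\begin{equation}\label{mild}
u(t)=S^1_tu_0-\int_0^tS^1_{t-s}\big[u(s)^2\big]ds
\end{equation}
and $0\le u(t)\le e^tP_tu_0$.

We construct the particle system inside a system without deaths. Let
$Y^1,Y^2,\dots$ be independent branching Brownian motions of unit rate, each
started from one particle with density $u_0/m$. We regard $Y^i_t$ as a set of
particles, and denote by $x_\beta$ the current position of particle $\beta$. In
$Y^1,\dots,Y^{N_0}$, declare the initial particles alive, give each newborn the
status of its parent, and declare a living particle dead at the rate
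\eqref{rate}, computed from the living particles. Then the living particles
evolve with generator $\cL_N$. Let $X^i_t\subset Y^i_t$ be the set of living
members of the $i$-th family. The processes $X^1,\dots,X^{N_0}$ are
exchangeable, and the $Y^i$ do not depend on $N$.

We use three elementary facts.
\begin{itemize}
\item[(i)] $|Y^i_t|$ is nondecreasing in $t$ and geometric with mean $e^t$. In
particular all its moments are finite.
\item[(ii)] Given the genealogical trees with their birth times, the families
$Y^i$ are independent, and the position of each particle of $Y^i_t$ has density
$P_tu_0/m$.
\item[(iii)] At a fixed time, distinct particles a.s.\ have distinct positions.
Indeed, given the trees, the difference of two positions has a density: by (ii)
for different families, and as a nondegenerate Gaussian within one family.
\end{itemize}

Fix $k\ge1$ and take $N$ so large that $N_0>k$. Set
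\[
\bX_t:=X^1_t\times\dots\times X^k_t,\qquad
\bY_t:=Y^1_t\times\dots\times Y^k_t,\qquad
Z_t:=|Y^1_t|+\dots+|Y^k_t|,
\]
and write $x_\alpha:=(x_{\alpha_1},\dots,x_{\alpha_k})\in\R^{kd}$ for
$\alpha\in\bY_t$. By (ii), for Borel $F\ge0$ and $p\ge0$,
\begin{equation}\label{free}
m^k\,\E\Big[Z_t^p\sum_{\alpha\in\bY_t}F(x_\alpha)\Big]
=\E\big[Z_t^p\,|\bY_t|\big]\int F\,(P_tu_0)^{\otimes k}\,dx .
\end{equation}
The central object is the correlation function $\rho^N_k(t)$ of the first $k$
families, defined by
\[
\int F\,\rho^N_k(t)\,dx=m^k\,\E\sum_{\alpha\in\bX_t}F(x_\alpha).
\]
Since $\bX_t\subset\bY_t$, \eqref{free} with $p=0$ shows that this density
exists. It obeys the same bound as $U_k(t):=u(t)^{\otimes k}$, namely
\begin{equation}\label{apriori}
0\le\rho^N_k(t),\ U_k(t)\le\big(e^tP_tu_0\big)^{\otimes k}\le(\gamma e^t)^k .
\end{equation}
All densities are taken jointly measurable in $(t,x)$.

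\begin{proposition}\label{chaos}
For every $k\ge1$ and $t\in[0,T]$ we have
$\|\rho^N_k(t)-U_k(t)\|_\infty\to0$ as $N\to\infty$.
\end{proposition}

We first dispose of the competition among the $k$ chosen families. For
$\alpha\in\bX_t$ its rate is
\[
\kappa_\alpha:=\frac1N\sum_{i=1}^k\
\sum_{\beta\in X^1_t\cup\dots\cup X^k_t,\ \beta\ne\alpha_i}
\theta^\ep(x_{\alpha_i}-x_\beta).
\]
Call a sequence of functions $R^N(t,x)$ on $[0,T]\times\R^{kd}$
\emph{negligible} if
\[
\sup_{N,t}\|R^N(t)\|_\infty<\infty
\qquad\text{and}\qquad
\lim_{N\to\infty}\|R^N(t)\|_1=0\quad\text{for every }t .
\]

\begin{lemma}\label{internal}
The formula
$\int F\,q^N_k(t)\,dx=m^k\,\E\sum_{\alpha\in\bX_t}\kappa_\alpha F(x_\alpha)$
defines a negligible sequence of densities $q^N_k$.
\end{lemma}

\begin{proof}
Let $\delta_t$ be the smallest distance between two distinct particles of
$Y^1_t\cup\dots\cup Y^k_t$, or $\infty$ if there is only one particle. Since
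$\ep^{-d}\le CN$,
\[
0\le\kappa_\alpha\le K Z_t\,1_{\{\delta_t\le C_0\ep\}},\qquad
K:=kC\sup\theta .
\]
Dropping the indicator and using \eqref{free} with $p=1$, we see that
$q^N_k(t)$ exists and is at most $K\gamma^k\,\E Z_T^{k+1}$. Keeping the
indicator and taking $F=1$, we get
\[
\|q^N_k(t)\|_1\le Km^k\,\E\big[Z_t^{k+1}1_{\{\delta_t\le C_0\ep\}}\big].
\]
The variables $Z_t$ and $\delta_t$ do not depend on $N$, and $\delta_t>0$ a.s.\
by (iii). So the right-hand side tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chaos}]
\textbf{Step I}. We derive an equation for $\rho_k^N$. Fix $t\le T$ and
$F\in C_c^\infty(\R^{kd})$, and put $F_s:=S^k_{t-s}F$, so that
$(\partial_s+\frac12\Delta)F_s=-kbF_s$. Consider the process
$\sum_{\alpha\in\bX_s}F_s(x_\alpha)$. The components of $\alpha$ are distinct
particles, so between jumps $x_\alpha$ moves as a standard Brownian motion in
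$\R^{kd}$. A birth from $\beta\in X^i_s$, $i\le k$, duplicates the terms with
$\alpha_i=\beta$, and the death of $\beta$ removes them. By It\^o's formula the
drift of the process is
\[
\sum_{\alpha\in\bX_s}\Big(-kb+k-\sum_{i=1}^k\lambda_{\alpha_i}\Big)F_s(x_\alpha).
\]
For fixed $N$, the process and its drift are bounded by a polynomial in
$\sum_{i\le N_0}|Y^i_T|$, so by (i) the local martingale part has mean zero. By
\eqref{rate}, the factor in parentheses equals
\[
-k(a_N-a)-\kappa_\alpha
-\frac1N\sum_{l=k+1}^{N_0}\sum_{\beta\in X^l_s}\sum_{i=1}^k
\theta^\ep(x_{\alpha_i}-x_\beta).
\]
By exchangeability, each family $l>k$ contributes the same expectation as family
$k+1$. We take expectations, multiply by $m^k$ and use the symmetry of $S^k$.
Since $F$ is arbitrary, we obtain
\begin{equation}\label{hierarchy}
\rho^N_k(t)=S^k_tu_0^{\otimes k}-\int_0^tS^k_{t-s}
\Big[c_N\Theta\rho^N_{k+1}+q^N_k+k(a_N-a)\rho^N_k\Big](s)\,ds,
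\end{equation}
where
\[
c_N:=\frac{N_0-k}{mN},\qquad
\Theta g(x):=\sum_{i=1}^k\int_{\R^d}\theta^\ep(x_i-y)\,g(x,y)\,dy .
\]
Note that $0\le c_N\le1$, $c_N\to1$, and $\|\Theta g\|_\infty\le k\|g\|_\infty$
for every $\ep$.

\medskip
\textbf{Step II}. We compare with $U_k$. By \eqref{mild} and the semigroup
property, for each $y\in\R^d$ the function $s\mapsto(S^1_{t-s}u(s))(y)$ is
absolutely continuous on $[0,t]$, with derivative $-S^1_{t-s}[u(s)^2](y)$. The
product rule for $\prod_{i\le k}(S^1_{t-s}u(s))(x_i)$ gives
\[
U_k(t)=S^k_tu_0^{\otimes k}
-\int_0^tS^k_{t-s}\Big[U_k(s)\sum_{i=1}^ku(s,x_i)\Big]ds .
\]
We subtract this from \eqref{hierarchy} and use
$\Theta U_{k+1}=U_k\sum_i(\theta^\ep*u)(x_i)$. The difference
$w^N_k:=\rho^N_k-U_k$ then satisfies
\begin{equation}\label{difference}
w^N_k(t)=-\int_0^tS^k_{t-s}\big[c_N\Theta w^N_{k+1}+R^N_k\big](s)\,ds,
\end{equation}
with
\[
R^N_k:=q^N_k+k(a_N-a)\rho^N_k+U_k\sum_{i=1}^k\big(c_N\,\theta^\ep*u-u\big)(x_i).
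\]
The three terms of $R_k^N$ are negligible. For the first this is Lemma
\ref{internal}, and for the second it follows from \eqref{apriori}. The third is
bounded by $kM^{k+1}$, and its $L^1$ norm at time $s$ is at most
\[
kM\,\|u(s)\|_1^{k-1}\,\|c_N\,\theta^\ep*u(s)-u(s)\|_1 ,
\]
which tends to zero because $\theta^\ep$ is an approximate identity in $L^1$.

By \eqref{smooth}, $\|S^k_{t-s}R^N_k(s)\|_\infty$ is therefore uniformly
bounded, and tends to zero for each $s<t$. Dominated convergence in
\eqref{difference} yields
\begin{equation}\label{recursion}
\|w^N_k(t)\|_\infty\le k\int_0^te^{k(t-s)}\|w^N_{k+1}(s)\|_\infty\,ds+o(1),
\qquad N\to\infty.
\end{equation}

\medskip
\textbf{Step III}. Let
$D_k(t):=(\gamma e^t)^{-k}\limsup_{N}\|w^N_k(t)\|_\infty$. By \eqref{apriori},
\eqref{recursion} and the reverse Fatou lemma,
\[
0\le D_k(t)\le1,\qquad D_k(t)\le kM\int_0^tD_{k+1}(s)\,ds
\qquad(k\ge1,\ t\le T).
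\]
Suppose that all the $D_k$ vanish on $[0,t_0]$, as they do for $t_0=0$.
Iterating the inequality $n$ times, we find for $t_0\le t\le T$
\[
D_k(t)\le\binom{k+n-1}{n}\big(M(t-t_0)\big)^n\le2^k\big(2M(t-t_0)\big)^n .
\]
Letting $n\to\infty$, all the $D_k$ vanish up to time
$\min\{t_0+1/(4M),T\}$. Finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound in \eqref{apriori} is integrable, so the convergence in Proposition
\ref{chaos} also holds in $L^1(\R^{kd})$. Let $f$ be a bounded Borel function on
$\R^d$. By exchangeability,
\begin{align*}
\E\langle\mu^N_t,f\rangle&=\frac{N_0}{mN}\int f\,\rho^N_1(t),\\
\E\langle\mu^N_t,f\rangle^2&=\frac{N_0(N_0-1)}{(mN)^2}\int f^{\otimes2}\rho^N_2(t)
+\frac{N_0}{N^2}\,\E\Big[\Big(\sum_{\beta\in X^1_t}f(x_\beta)\Big)^2\Big].
\end{align*}
The last term is $O(1/N)$ by (i). The two moments thus converge to
$\int fu(t)$ and to its square, so that
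\[
\langle\mu^N_t,f\rangle\to\int f\,u(t)\,dx\quad\text{in }L^2(\P),
\qquad\text{for every }t\in[0,T].
\]
If $\phi$ is bounded and continuous on $[0,T]\times\R^d$, it follows that
\[
\E\big|\langle\xi^N-\xi,\phi\rangle\big|
\le\int_0^T\E\Big|\langle\mu^N_t,\phi(t)\rangle-\int\phi(t)u(t)\,dx\Big|\,dt\to0,
\]
the integrand being at most $2me^T\|\phi\|_\infty$. Every open neighborhood $O$
of $\xi$ in $\cM$ contains one defined by finitely many such $\phi$. Hence
$\cP^N(O)\to1$, and $\cP^N$ converges weakly to the Dirac measure at $\xi$.
\end{proof}

\section{Existence and uniqueness for the F-KPP equation}\label{sec:pde}

The material of this section is classical and does not involve the particle
system. We include it to keep the paper self-contained. Write $S_t:=S^1_t$.

\begin{lemma}\label{equiv}
A bounded measurable function $u$ satisfies \eqref{weak} for all test functions
if and only if it satisfies \eqref{mild} almost everywhere.
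\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{mild} by $\bar u(t)$. Given a test function
$\phi$, put $\psi:=-(\partial_t+\frac12\Delta+b)\phi$. Since $\phi(T)=0$,
\begin{equation}\label{dual}
\phi(s)=\int_s^TS_{t-s}\psi(t)\,dt .
\end{equation}
By Fubini's theorem and the symmetry of $S_t$, we have
$\iint\bar u\psi=\int u_0\phi(0)-\iint u^2\phi$. So \eqref{weak} says exactly
that $\iint(\bar u-u)\psi=0$, and it holds if $u=\bar u$ a.e.

Conversely, let $\psi\in C_c^\infty((0,T)\times\R^d)$ and define $\phi$ by
\eqref{dual}. This function is smooth, vanishes for $s$ near $T$, and decays
rapidly in $x$ together with its derivatives, uniformly in $s$. We multiply it
by a smooth cutoff $\chi(x/L)$ and let $L\to\infty$; as $u$ is bounded,
\eqref{weak} extends to $\phi$. Hence $\iint(\bar u-u)\psi=0$ for all such
$\psi$, and $u=\bar u$ a.e.
\end{proof}

The converse part used only test functions vanishing near $T$, so one may
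equally require \eqref{weak} just for $\phi\in C_c^{1,2}([0,T)\times\R^d)$.

\begin{proposition}\label{pde}
Equation \eqref{kpp} has exactly one weak solution, up to null sets. It has a
version for which \eqref{mild} and $0\le u(t)\le e^tP_tu_0$ hold everywhere.
\end{proposition}

\begin{proof}
\textbf{Step 1}. If $u$ and $v$ are weak solutions, Lemma \ref{equiv} gives, for
a.e.\ $t$,
\[
\|u(t)-v(t)\|_\infty\le e^T\big(\|u\|_\infty+\|v\|_\infty\big)
\int_0^t\|u(s)-v(s)\|_\infty\,ds .
\]
By Gronwall's lemma, $u=v$ a.e.

\textbf{Step 2}. Let $B$ be a Brownian motion. For a bounded Borel function
$v\ge0$ on $[0,T]\times\R^d$, consider the Feynman-Kac expression
\[
\Phi v(t,x):=e^{bt}\,\E_x\Big[u_0(B_t)\exp\Big(-\int_0^tv(t-r,B_r)\,dr\Big)\Big].
\]
Then $0\le\Phi v(t)\le e^tP_tu_0\le M$. Since $z\mapsto e^{-z}$ is $1$-Lipschitz
on $[0,\infty)$, in the norm $\|v\|_*:=\sup_{t,x}e^{-2Mt}|v(t,x)|$ we have
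\[
|\Phi v-\Phi v'|(t,x)\le M\|v-v'\|_*\int_0^te^{2M(t-r)}dr
\le\frac12e^{2Mt}\|v-v'\|_* .
\]
So $\Phi$ is a contraction, and it has a fixed point $u$. In $u=\Phi u$ we
insert the identity
\[
e^{-\int_0^th}=1-\int_0^th(r)\,e^{-\int_r^th}\,dr,\qquad h(r):=u(t-r,B_r).
\]
The Markov property at time $r$ gives
$u(t)=S_tu_0-\int_0^tS_r[u(t-r)^2]\,dr$, which is \eqref{mild}. The bound
$0\le u(t)\le e^tP_tu_0$ places $u$ in $L^\infty([0,T];L^\infty\cap L^1_+)$, and
$u$ is a weak solution by Lemma \ref{equiv}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CF}
Z.-Q. Chen and W.-T. Fan.
\newblock Hydrodynamic limits and propagation of chaos for interacting random
walks in domains.
\newblock {\em Ann. Appl. Probab.}, 27(3):1299--1371, 2017.

\bibitem{DFL}
A.~De~Masi, P.~A. Ferrari, and J.~L. Lebowitz.
\newblock Reaction-diffusion equations for interacting particle systems.
\newblock {\em J. Statist. Phys.}, 44(3-4):589--644, 1986.

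\bibitem{DP}
A.~De~Masi and E.~Presutti.
\newblock {\em Mathematical methods for hydrodynamic limits}, volume 1501 of
{\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1991.

\bibitem{Di}
P.~Dittrich.
\newblock A stochastic model of a chemical reaction with diffusion.
\newblock {\em Probab. Theory Related Fields}, 79(1):115--128, 1988.

\bibitem{Fan}
W.-T. Fan.
\newblock Correlation function methods for a system of annihilating {B}rownian
particles.
\newblock arXiv:1908.05654, 2019.

\bibitem{FH}
F.~Flandoli and R.~Huang.
\newblock The {KPP} equation as a scaling limit of locally interacting
{B}rownian particles.
\newblock {\em J. Differential Equations}, 303:608--644, 2021.
\newblock Statements and numbering are quoted from arXiv:2101.01031.

\bibitem{FLO}
F.~Flandoli, M.~Leimbach, and C.~Olivera.
\newblock Uniform convergence of proliferating particles to the {FKPP} equation.
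\newblock {\em J. Math. Anal. Appl.}, 473(1):27--52, 2019.

\bibitem{HR}
A.~Hammond and F.~Rezakhanlou.
\newblock The kinetic limit of a system of coagulating {B}rownian particles.
\newblock {\em Arch. Ration. Mech. Anal.}, 185(1):1--67, 2007.

\bibitem{Hu}
R.~Huang.
\newblock Scaling limit for a second-order particle system with local
annihilation.
\newblock arXiv:2205.07312, 2022.

\bibitem{La}
O.~E. Lanford, III.
\newblock Time evolution of large classical systems.
\newblock In {\em Dynamical systems, theory and applications}, volume~38 of
{\em Lecture Notes in Phys.}, pages 1--111. Springer, Berlin, 1975.

\bibitem{LN}
R.~Lang and X.~X. Nguyen.
\newblock Smoluchowski's theory of coagulation in colloids holds rigorously in
the {B}oltzmann-{G}rad-limit.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 54(3):227--280, 1980.

\bibitem{McK}
H.~P. McKean.
\newblock Application of {B}rownian motion to the equation of
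{K}olmogorov-{P}etrovskii-{P}iskunov.
\newblock {\em Comm. Pure Appl. Math.}, 28(3):323--331, 1975.

\bibitem{Oel}
K.~Oelschl\"{a}ger.
\newblock On the derivation of reaction-diffusion equations as limit dynamics of
systems of moderately interacting stochastic processes.
\newblock {\em Probab. Theory Related Fields}, 82(4):565--586, 1989.

\end{thebibliography}

\end{document}
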